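\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.6cm]{geometry}
\newcommand{\e}{\epsilon}
\newcommand{\sech}{\operatorname{sech}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}
\begin{center}
{\bf BEYOND THE NLS HIERARCHY FOR AN ANHARMONIC CHAIN WITH LONG RANGE
INTERACTIONS: WAVE PACKETS UP TO TIMES OF ORDER $\e^{-3}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip .3cm

\begin{abstract}
Wave packets of amplitude $\e$ in Takeno's chain with Kac-Baker coupling are
followed rigorously up to times of order $\e^{-3}$. On this scale the multiple
scales method assigns to the envelope the complex mKdV flow. We prove this for
a single soliton and for weak radiation. For a bound state of solitons it is in
general false already at leading order: the positions obey Newton equations, of
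which the mKdV flow gives only the free motion. The coupling constant is
computed, the two-soliton potential is found explicitly, and the threshold
between binding and fission is obtained.
\end{abstract}

In Davydov's picture of energy transport along an $\alpha$-helix, an amide I
vibration is kept together by the deformation which it produces in the molecular
chain \cite{Dav,Tak}. A weak excitation of this kind is a modulated wave, and its
envelope obeys the nonlinear Schr\"odinger (NLS) equation. A strong enough
envelope contains several solitons, which may travel together although the NLS
equation gives them no binding energy. Whether the energy arrives in one piece is
therefore decided by the corrections to this equation, over times on which it is
no longer valid.

We study this question for the vibronic field of Takeno's model with a Kac-Baker
coupling, in the form considered by Grecu, Vi\c sinescu and C\^arstea \cite{GVC},
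\begin{equation}\label{chain}
\ddot y_n+\omega_0^2y_n-\sum_{m\ne n}J_{mn}y_m
=\frac A2\,y_n(y_{n+1}^2+y_{n-1}^2)-By_n^3,\qquad
J_{mn}=\frac{\omega_{LR}^2}{2}(e^\gamma-1)e^{-\gamma|m-n|},
\end{equation}
with $n\in\mathbb Z$, $\gamma>0$ and $\omega_0>\omega_{LR}>0$. The linear waves
have the dispersion relation
\begin{equation}
\omega^2(k)=\omega_0^2-\frac{\omega_{LR}^2}{2}(e^\gamma-1)
\left(\frac{\sinh\gamma}{\cosh\gamma-\cos k}-1\right).
\end{equation}
We fix a carrier wave number $k$ and write $\omega=\omega(k)$,
$\omega_j=\omega^{(j)}(k)/j!$ for $j\ge1$, and
\[
W=W(k)=\frac{3B-A(2+\cos2k)}{8\omega^2(k)} .
\]
We assume a narrow band, no pair resonance, and a focusing nonlinearity:
\begin{equation}\label{hyp}
\max_q\omega(q)<2\min_q\omega(q),\qquad
\omega(k+q)+\omega(k-q)\ne2\omega\ \ (q\notin2\pi\mathbb Z),\qquad \omega_2W<0 .
\end{equation}
The second condition holds whenever $\pi/2<k\le\pi$. Indeed, with
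$c(k)=(\cosh\gamma-\cos k)^{-1}$,
\[
c(k+q)+c(k-q)-2c(k)=2c(k+q)c(k-q)c(k)(1-\cos q)
(\cos q+\sin^2k-\cosh\gamma\cos k),
\]
which is positive when $\cos k<0$. Hence $\omega^2(k+q)+\omega^2(k-q)<2\omega^2$,
and so $\omega(k+q)+\omega(k-q)<2\omega$. Letting $q\to0$ in the identity gives
$\omega_2<0$, so in this range the third condition means $W>0$.

Let $\Omega$ be the Fourier multiplier $\omega(q)$ and put
$u=(\Omega^{1/2}y+i\Omega^{-1/2}\dot y)/\sqrt2$. The envelope $\psi$ and the slow
variables are defined by
\begin{equation}\label{env}
u_n=\e\mu\,\psi(x,T)\,e^{i(kn-\omega t)},\qquad
x=\e(n-\omega_1t),\quad T=\omega_2\e^2t,\quad\tau=\e T,\quad\mu^2=-\omega_2/W .
\end{equation}
The spectrum of $\psi$ is taken in $[-\pi/\e,\pi/\e]$, so that
$\|u\|_{\ell^2}=\e^{1/2}\mu\|\psi\|_{L^2}$.

Following Degasperis, Manakov and Santini \cite{DMS}, it was found formally in
\cite{GVC} that the envelope evolves in $T$ by the NLS equation and in $\tau$ by
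the complex mKdV equation, the next member of the NLS hierarchy. Formal normal
form theory \cite{Kod,KH,KM} and multiscale tests for lattices \cite{LPS} show
that the hierarchy meets an obstacle one order later. Error bounds for the NLS
approximation of chains \cite{GM}, and for higher order NLS approximations
\cite{LMS}, cover $t=O(\e^{-2})$. Longer times have been reached for a single
standing breather \cite{PPP} and for a single travelling wave of the discrete NLS
equation \cite{BF}. Belloni and Giuliani \cite{BG} recently bounded the solutions
of a periodic higher order envelope equation up to $t\sim\e^{-3}$, and they
describe its justification on that scale as open.

We shall determine the motion of (\ref{chain}) on this scale, and show that the
obstacle, although formally of higher order, changes the leading amplitude of a
bound state. The closest earlier work is that of Besley, Miller and Akhmediev
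\cite{BMA}. They derived, by formal perturbation theory, Newton equations for
co-moving solitons of the NLS equation with a small quintic term, and the idea of
an averaged force is theirs. What is added here is the reduction of the chain to
such a law, with its coupling constant and a proof of validity, and the
consequence for the hierarchy. We first carry out the expansion, whose identities
are exact, and then estimate the errors.

Equation (\ref{chain}) reads $i\dot u_n=\partial H/\partial\bar u_n$, where
$H=\sum\bar u\,\Omega u+\frac14\sum(By_n^4-Ay_n^2y_{n+1}^2)$. A term with $l$
factors $u$ and $l$ factors $\bar u$ will be described by its symmetrized Fourier
symbol, normalized so that $\sum|u_n|^{2l}$ has symbol $1$. By the first condition
in (\ref{hyp}), the monomials of degree four and six with unequal numbers of $u$
and $\bar u$ have frequencies bounded away from zero, and two Birkhoff steps
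remove them. All symbols are analytic, hence all kernels are summable. The
canonical transformation therefore changes $u$ by
$O(\|u\|_{\ell^\infty}^2\|u\|_{\ell^2})$ in $\ell^2$, and it gives
\[
H=\sum\bar u\,\Omega u+Z_4+Z_6+Z_r ,
\]
where the vector field of $Z_r$ is $O(\|u\|_{\ell^\infty}^6\|u\|_{\ell^2})$. From
now on $u$ and $\psi$ refer to the new variable. The symbol of $Z_4$ is
\begin{equation}\label{Z4}
\frac{3B-A[\cos(q_1+q_2)+\cos(q_1-q_3)+\cos(q_1-q_4)]}
{8\sqrt{\omega(q_1)\omega(q_2)\omega(q_3)\omega(q_4)}},\qquad q_1+q_2=q_3+q_4 .
\end{equation}
The symbol of $Z_6$ is needed only at the carrier. There it comes, in second
order, from the terms
$g_1u_k^3(\bar u_{3k}+u_{-3k})+2Wu_k^2\bar u_ku_{-k}+{\rm c.c.}$, with
$g_1^2=(B-A\cos2k)^2/(16\omega^3\omega(3k))$. Their denominators are
$3\omega-\omega(3k)$, $-3\omega-\omega(3k)$ and $-2\omega$, so its value is
\[
W_6=\frac{(B-A\cos2k)^2}{8\omega^3(9\omega^2-\omega^2(3k))}-\frac{2W^2}{\omega}.
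\]

Put $q_i=k+\e\xi_i$, $\xi_{1,2}=P\pm\alpha$, $\xi_{3,4}=P\pm\beta$. Divided by
$W$, the symbol (\ref{Z4}) becomes
\[
{\cal W}=1+\e b_1P+\e^2\big(b_2P^2+b_3(\alpha^2+\beta^2)\big)+O(\e^3).
\]
The constants of the expansion are
\begin{equation}\label{const}
\begin{gathered}
a_1=\frac{\omega_3}{\omega_2},\qquad a_2=\frac{\omega_4}{\omega_2},\qquad
b_1=\frac{W'}{W},\qquad b_2=\frac{W''}{2W},\\
b_3=\frac{A}{8\omega^2W}-\frac12(\log\omega)'',\qquad
g=\frac{\omega_2W_6}{W^2},\qquad\delta=3a_1-b_1 .
\end{gathered}
\end{equation}
We use the notation $\rho=|\psi|^2$, $\sigma=\Im\bar\psi\psi_x$, $D=-i\partial_x$,
$m(x)=\frac12\int{\rm sgn}(x-x')\rho(x')dx'$, and
\[
F_1=\int|\psi_{xx}|^2,\qquad F_2=\int\rho|\psi_x|^2,\qquad
F_3=\int\rho_x^2,\qquad F_4=\int\rho^3 .
\]
The functionals $\int\rho\sigma$, $F_2$, $F_3$ have the symbols $P$, $P^2$,
$\alpha^2+\beta^2$. The commuting NLS integrals are
$I_l=\int\bar\psi D^l\psi+\dots$, in particular
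\[
I_2=\int(|\psi_x|^2-\rho^2),\qquad I_3=\int(\bar\psi D^3\psi-3\rho\sigma),\qquad
I_4=F_1-6F_2-F_3+2F_4 .
\]
We write $X_F=-i\,\delta F/\delta\bar\psi$, $X_l=X_{I_l}$ and
$\{F',F\}=dF'[X_F]$. With $h=\e\delta$, the Taylor expansion of the envelope
Hamiltonian through $\e^2$ can be arranged as
\begin{equation}\label{Heps}
\begin{gathered}
{\cal H}=H_2^h+\e a_1H_3^h+\e^2K,\qquad
H_2^h=I_2+h\int\rho\sigma,\qquad H_3^h=I_3+h(3F_2-F_4),\\
K=a_2F_1-(b_2+3a_1\delta)F_2-b_3F_3+(g+a_1\delta)F_4 .
\end{gathered}
\end{equation}
Its terms in $1,\e,\e^2$ correspond to the orders $\e^3,\e^4,\e^5$ of
(\ref{chain}).

The order $\e^3$ gives the NLS equation $\psi_T=X_2=i(\psi_{xx}+2\rho\psi)$, with
the conservation laws
\begin{equation}\label{cons}
\rho_T=-2\sigma_x,\qquad
\sigma_T=-\big(2|\psi_x|^2-\tfrac12\rho_{xx}-\rho^2\big)_x .
\end{equation}
Its $N$-soliton profiles $Q(x;z,\vartheta)$ are Schwartz functions. They depend
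smoothly on distinct eigenvalues $z_j$, $\Im z_j>0$, and on
$\vartheta_j=\theta_j-is_j$ with $\theta_j$ taken modulo $2\pi$. Our normalization
is such that one soliton with $z=\xi+i\eta$ is
$\eta\sech(\eta x-s)e^{i(\xi x+\theta)}$. We use the following results of inverse
scattering theory, in the $L^2$ form established by Koch and Tataru \cite{KT}.

(a) Near any compact set of parameters, the B\"acklund map
$(v,z,\vartheta)\mapsto\varphi$, which adds the solitons to a small $v\in L^2$, is
a diffeomorphism onto an $L^2$ neighbourhood of the profiles. It gives $Q$ at
$v=0$. This map and its inverse have bounded first and second derivatives there.

(b) Along the flow of $I_l$, $\|v\|_{L^2}$ and $z_j$ are constant, and
$\vartheta_j$ changes at the rate $-z_j^l$.

(c) The trace formula gives, with $z_j$ regarded as a function of $\varphi$,
\begin{equation}\label{trace}
I_l(Q)=\frac2{l+1}\sum_j\Im z_j^{l+1},\qquad
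dI_l(Q)=2\sum_j\Im\big(z_j^l\,dz_j(Q)\big).
\end{equation}
For $0\le l<2N$ the second relation is a Vandermonde system. It determines
$dz_j(Q)$ and shows that this differential is represented by Schwartz functions.

A bound state has $z_j=i\eta_j$. Under the NLS flow only its phases move,
$\theta_j\to\theta_j+\eta_j^2T$, and the positions $x_j=s_j/\eta_j$ are fixed.

In the order $\e^4$ there appear the mKdV field $X_3=\psi_{xxx}+6\rho\psi_x$ and
the field $-2\rho\psi_x$ of $\int\rho\sigma$. The latter is removed by Kodama's
transformation \cite{Kod},
\begin{equation}\label{Kodama}
\varphi=\psi+hG(\psi),\qquad G(\psi)=im\psi+\tfrac i2\psi_x .
\end{equation}
Indeed, since $m_T=-2\sigma$, the two parts of $G$ contribute $2\rho_x\psi$ and
$-2\psi^2\bar\psi_x$ to $dG[X_2]-dX_2[G]$, and their sum is $2\rho\psi_x$. Thus
$\psi_T=X_{\cal H}$ implies
\begin{equation}\label{phi}
\varphi_T=X_2(\varphi)+\e a_1X_3(\varphi)+\e^2R_2(\psi)+\e^3R_3(\psi,\e).
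\end{equation}
Here $R_2$ and $R_3$ are polynomials in $\psi,\bar\psi$, their derivatives and
$m$, and they commute with constant phase rotations. Apart from linear terms in
$\partial^4\psi$ and $\partial^5\psi$ respectively, their monomials carry at most
three and four derivatives. Dropping them gives the prescription of \cite{GVC}.

The order $\e^5$ cannot be dropped for a bound state. During a time $T\sim\e^{-1}$
the term $\e^2R_2$ changes the eigenvalues by $O(\e)$, and a change of this size
moves the solitons by $O(1)$. We therefore need the time average of
$dz_j(Q)[R_2(Q)]$. It can be found without computing $R_2$, because $H_2^h$ is
integrable.

The flow of $H_2^h$ is $\psi_T=i\psi_{xx}+2i\rho\psi-2h\rho\psi_x$, an equation of
Chen-Lee-Liu type \cite{CLL}. Its link with the AKNS system is well known (see
\cite{Vek}), and here it takes the following form. Put
\[
\psi_+=e^{ihm}\psi,\qquad\psi_-=e^{-ihm}(\bar\psi-ih\bar\psi_x).
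\]
Using $m_T=-2\sigma-h\rho^2$ and $\rho_x-2i\sigma=2\psi\bar\psi_x$ one obtains
\[
\partial_T\psi_\pm=\pm i(\partial_x^2\psi_\pm+2\psi_+\psi_-\psi_\pm).
\]
Let $I_l^h$ be the real part of $I_l$ with $(\psi,\bar\psi)$ replaced by
$(\psi_+,\psi_-)$. The exponentials cancel, so $I_l^h$ is a local polynomial
integral of $H_2^h$. To first order in $h$, the pair $(\psi_+,\psi_-)$ differs
from $(\varphi,\bar\varphi)$ by $-\frac{ih}2(\psi_x,\bar\psi_x)$, and $dI_l$
vanishes on this vector by translation invariance. Hence
\begin{equation}\label{Ih}
I_l^h(\psi)=I_l(\varphi)+h^2B_l(\psi)+O(h^3)
\end{equation}
for some functionals $B_l$.

The $I_l^h$ commute with one another. By the Jacobi identity, the bracket of two
of them commutes with $H_2^h$, and it has no quadratic part. Its part of lowest
degree must commute with $\int|\psi_x|^2$. The symbol of that part, multiplied by
$\sum\pm\xi_i^2$, then vanishes on the hyperplane $\sum\pm\xi_i=0$. For four or
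more frequencies this forces the symbol to be zero.

The two parts of $G$ contribute $3F_2+F_3-3F_4$ and $-F_1+6F_2$ to $dI_3[G]$, so
\begin{equation}\label{dI3}
dI_3[G]=-I_4+3F_2-F_4 .
\end{equation}
This means that $H_3^h=I_3^h+hI_4^h+O(h^2)$, and therefore
$\{I_l^h,{\cal H}\}=\e^2\{I_l,K\}+O(\e^3)$. Differentiating (\ref{Ih}) along
$X_{\cal H}$ and comparing the coefficients of $\e^2$, we get
\[
dI_l[R_2]=\{I_l,K\}-\delta^2dB_l[X_2].
\]
On a bound state the last term is the time derivative of a bounded quantity. By
(b), the other one is
$-dK[X_l]=\sum_j(\Re z_j^l\,\partial_{\theta_j}-\Im z_j^l\,\partial_{s_j})K(Q)$.
Let $\langle\cdot\rangle$ denote the time average along the NLS flow. Comparison
with (\ref{trace}) gives
\begin{equation}\label{force}
\big\langle dz_j(Q)[R_2(Q)]\big\rangle
=\frac i2(\partial_{\theta_j}+i\partial_{s_j})\langle K\rangle,\qquad z=i\eta .
\end{equation}

All four terms of $\langle K\rangle$ can be expressed through
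\[
V(\vartheta)=\langle F_4\rangle=\Big\langle\int|Q(x;i\eta,\vartheta)|^6dx\Big\rangle .
\]
From (\ref{cons}) and the NLS equation we have the interaction Morawetz identity
and two virial identities,
\begin{align*}
\frac d{dT}\int m\sigma&=F_3-F_4,\\
\frac d{dT}\int x\Im\bar\psi_x\psi_{xx}&=2F_1+6\int x\rho_x|\psi_x|^2,\\
\frac d{dT}\int x\rho\sigma&=3F_2+\tfrac12F_3-\tfrac23F_4+2\int x\rho_x|\psi_x|^2 .
\end{align*}
On a bound state the left sides have mean zero. Eliminating the weighted integral
and using the expression for $I_4$, we find
\begin{equation}\label{means}
\langle F_1\rangle=2V-3I_4,\qquad\langle F_2\rangle=\tfrac12V-\tfrac23I_4,\qquad
\langle F_3\rangle=V .
\end{equation}
Since $I_4(Q)$ does not depend on $\vartheta$, it follows that
$\langle K\rangle=\kappa V+{\rm const}$, where
\begin{equation}\label{kappa}
\kappa=g+2a_2-\tfrac12b_2-b_3-\tfrac12a_1\delta .
\end{equation}
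As a check, the sine-Gordon equation has $\omega^2=1+k^2$,
$a_1=\delta=-k/\omega^2$, $a_2=(k^2-\frac14)/\omega^4$, $b_2=(3k^2-1)/\omega^4$ and
$b_3=g=(k^2-1)/(2\omega^4)$. Formula (\ref{kappa}) then gives $\kappa=0$ for every
$k$, as integrability requires.

The function $V$ is smooth, being an average over a subtorus of the phases. Its
gradient is bounded: the derivatives of $Q$ in $\theta_j,s_j$ are fixed linear
combinations of the $X_l(Q)$, whose norms are controlled by the integrals. The
differential equation in the following statement therefore has global solutions.

\medskip
\noindent{\bf Theorem.} {\it Assume (\ref{hyp}). Let $\eta_1,\dots,\eta_N$ be
distinct positive numbers, $Q_0=Q(\cdot\,;i\eta,\vartheta^0)$, and let $f$ be a
Schwartz function. Suppose that
\begin{equation}\label{data}
\big\|u_n(0)-\e\mu(Q_0+\e f)(\e n)e^{ikn}\big\|_{\ell^2}=O(\e^{5/2}).
\end{equation}
Put $p_j^0=dz_j(Q_0)[f+\delta G(Q_0)]$, and let $\Theta(\tau)$ solve
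\begin{equation}\label{Newton}
\Theta_j''=\kappa\eta_j(\partial_{\theta_j}+i\partial_{s_j})V(\Theta),\qquad
\Theta_j(0)=\vartheta_j^0,\qquad\Theta_j'(0)=-2i\eta_jp_j^0+ia_1\eta_j^3 .
\end{equation}
Then for every $\tau_0>0$, as $\e\to0$,
\begin{equation}\label{main}
\sup_{|t|\le\tau_0/(|\omega_2|\e^3)}
\big\|u_n(t)-\e\mu\,Q\big(x;i\eta,\eta^2T+\Theta(\tau)\big)e^{i(kn-\omega t)}\big\|_{\ell^2}
=o(\e^{1/2}).
\end{equation}
The right side is $O(\e^{3/2})$ if the differences $\eta_j^2-\eta_1^2$ are
commensurate, in particular if $N\le2$.}
\medskip

The packet itself has norm of order $\e^{1/2}$. The Birkhoff transformation
changes $u$ by $O(\e^{5/2})$, so the statement holds equally for the original
variable, and no harmonics have to be prepared in the data. For the positions,
(\ref{Newton}) reads $\eta_jx_j''=-\kappa\,\partial V/\partial x_j$.

The first step of the proof is to show that the solution remains a wave packet.
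Here the frequencies $\xi$ lie on a circle of length $2\pi/\e$, and the
translation in (\ref{env}) plays no role. Put
\[
L=\e^{-1/2},\qquad\Lambda(\xi)=\min(1+|\xi|,L),\qquad
\|\psi\|_{(s)}=\|\Lambda^s\hat\psi\|_{L^2}.
\]
An error of size $\e^2$ in $L^2$ is bounded in $\|\cdot\|_{(4)}$, so (\ref{data})
gives $\|\psi(0)\|_{(4)}=O(1)$. We claim that for $|\tau|\le\tau_0$
\begin{equation}\label{apriori}
\|\psi(T)\|_{(4)}\le C_1\quad\hbox{as long as}\quad\|\psi\|_{(3)}\le C_0,
\end{equation}
with $C_1$ independent of $\e$. We use a modified energy, combining the corrected
energies of \cite{CKSTT} with the NLS integrals, which serve a similar purpose in
\cite{BG}.

In a multilinear form let $\Lambda_1\ge\Lambda_2\ge\dots$ be the values of
$\Lambda$ at its frequencies. Their signed sum is zero on the circle, so
$\Lambda_2\ge c\Lambda_1$. The Cauchy-Schwarz inequality gives
$\|\Lambda^2\hat\psi\|_{L^1}\le C\|\psi\|_{(3)}$. By Young's inequality, a form of
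degree $2l$ with symbol $O(\Lambda_1^{2s}\Lambda_3^2)$ is thus bounded by
\begin{equation}\label{multi}
C\|\psi\|_{(s)}^2\|\psi\|_{(3)}^{2l-2}.
\end{equation}

Let $M(\xi)=L^8M_0(\xi/L)$, where $M_0$ is smooth and even, equals $\xi^8$ for
$|\xi|\le1$, is positive elsewhere, and is constant for $|\xi|\ge2$. Let
$\varpi(\xi)=\omega(k+\e\xi)/(\e^2\omega_2)$, and write
$\Delta M=M(\xi_1)+M(\xi_2)-M(\xi_3)-M(\xi_4)$, and likewise $\Delta\varpi$. The
energy $E$ consists of three parts. Its quadratic symbol is $M$. Its quartic
symbol is $-{\cal W}\Delta M/\Delta\varpi$ on the set
\[
{\cal D}=\{\max|\xi_i|\le c_1/\e\}\cup\{|\Delta\varpi|\ge c_2/\e^2\},
\]
and zero outside; $c_1$ and then $c_2$ are chosen small. Its remaining terms are
those of $I_8$, with all frequencies restricted to $|\xi|\le L$. Their symbols are
polynomials of degree at most four.

On the first part of ${\cal D}$, $\Delta M$ and $\Delta\varpi$ equal
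$(\xi_1-\xi_3)(\xi_1-\xi_4)$ times the mean values of $M''$ and of
$\varpi''=2+O(\e\xi)$ between the four frequencies. On the rest of ${\cal D}$ the
quartic symbol is $O(\e^2L^8)$. It is therefore $O(\Lambda_1^6)$ everywhere, and
(\ref{multi}) gives $|E-\int M|\hat\psi|^2|\le C(C_0)$.

Consider the quartic part of $dE/dT$. It vanishes on ${\cal D}$, and outside
${\cal D}$ its symbol is $O(|\Delta M|)$, with $\Lambda_1=L$. There are three
cases.

(i) If $\Lambda_3=L$, then $|\Delta M|\le CL^8=C\e\Lambda_1^8\Lambda_3^2$.

(ii) If $\Lambda_3<L$ and the two large frequencies enter $\Delta M$ with opposite
signs, their contributions cancel. Then
$|\Delta M|\le C\Lambda_3^8\le C\e\Lambda_1^8\Lambda_3^2$.

(iii) If $\Lambda_3<L$ and they enter with the same sign, then
$\e^2|\omega_2\Delta\varpi|=|\omega(k+q)+\omega(k-q)-2\omega|+O(\e^{1/2})$, with
$c_1\le|q|\le\pi$. By (\ref{hyp}) such a point lies in ${\cal D}$, so this case
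does not occur.

Next take the terms of degree six or more which are produced by the quadratic
Hamiltonian and $Z_4$. Where all $|\xi_i|\le L/10$, they differ by
$O(\e\Lambda_1^7)$ from the corresponding terms of $\{I_8,I_2\}=0$. This is
because there ${\cal W}=1+O(\e\Lambda_1)$, $\varpi''=2+O(\e\Lambda_1)$, and the
quartic symbol of $I_8$ is $-\Delta\xi^8/\Delta\xi^2$. Elsewhere each term is
$O(L^6)=O(\e\Lambda_1^8)$.

Finally, $Z_6$ contributes $O(\e^2\|\psi\|_{(4)})$ to $\psi_T$ in the norm
$\|\cdot\|_{(4)}$. The term $Z_r$ contributes $O(\e^4)$ in $L^2$, hence $O(\e^2)$
in that norm. Altogether $|dE/dT|\le C(C_0)\,\e\,(1+\|\psi\|_{(4)}^2)$, and
Gronwall's inequality proves (\ref{apriori}).

The second step is to recover (\ref{phi}) for the true solution, under the bound
(\ref{apriori}). Let $\psi^\flat$ be the part of $\psi$ with $|\xi|\le L$. It is
bounded in $H^4$, and $\|\psi-\psi^\flat\|_{L^2}=O(\e^2)$. We have
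\begin{equation}\label{rem}
\psi^\flat_T=X_{\cal H}(\psi^\flat)+R,\qquad
\|R\|_{L^2}=O(\e^2),\qquad\|R\|_{H^{-2}}=O(\e^3).
\end{equation}
To see this, note that the Taylor remainders of the symbols are $O(\e^3L)$ in
$L^2$ and $O(\e^3)$ in $H^{-1}$, and that $Z_r$ gives $O(\e^4)$. Every other term
of $R$ is nonlinear and has an input or output frequency above $L$, so it is
$O(L^{-4})=O(\e^2)$ in $L^2$. In such a term a second frequency must exceed $L/5$.
Either this involves the output, or it gives a second large input. In both cases
a further factor $L^{-2}=\e$ is gained in $H^{-2}$.

Now set $\varphi=\psi^\flat+hG(\psi^\flat)$. The spectrum of $R$ lies in
$|\xi|\le5L$, so $h\,dG[R]$ obeys the bounds in (\ref{rem}). So does $\e^3R_3$.
Hence
\begin{equation}\label{phi2}
\varphi_T=X_2(\varphi)+\e a_1X_3(\varphi)+\e^2R_2(\psi^\flat)+R',
\end{equation}
where $R'$ obeys the bounds in (\ref{rem}) and $R_2(\psi^\flat)$ is bounded in
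$L^2$.

In the third step we pass to the coordinates $(v,z,\vartheta)$ of $\varphi$. Fix a
compact neighbourhood of the parameters that occur in (\ref{main}), with all
phases allowed. Let $C_0$ exceed by one the norms $\|Q\|_{(3)}$ on this set. We
work on the largest time interval, within $|\tau|\le\tau_0$, on which
$(z,\vartheta)$ stays in this set, $\|v\|_{L^2}\le\e^{1/2}$ and
$\|\psi\|_{(3)}\le C_0$. By (a), (b) and (\ref{phi2}),
\[
\Big|\frac d{dT}\|v\|_{L^2}^2\Big|\le C\e^2\|v\|_{L^2},\qquad
\frac{dz_j}{dT}=O(\e^2),\qquad
\frac{d\vartheta_j}{dT}=-z_j^2-\e a_1z_j^3+O(\e^2).
\]
Initially $v=O(\e)$ and $z=i\eta+\e p^0+O(\e^2)$. Thus $v$, $z-i\eta$ and
$w=\psi^\flat-Q(\cdot\,;z,\vartheta)$ remain $O(\e)$, the functions being measured
in $L^2$. Interpolation with the $H^4$ bound gives
$\|\partial^iw\|_{L^2}=O(\e^{1-i/4})$.

The equation for $z_j$ can now be refined. By (a), $dz_j(\varphi)-dz_j(Q)=O(\e)$
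on $L^2$. Since $dz_j(Q)$ is represented by Schwartz functions, it gives $O(\e^3)$
on $R'$. It also gives $O(\e)$ on $R_2(\psi^\flat)-R_2(Q)$. Indeed, in the terms
linear in $w$ we integrate by parts. The others carry at most three derivatives
and are $O(\e^{5/4})$, while $m$ changes by $O(\e)$ uniformly in $x$. Put
$p=(z-i\eta)/\e$ and $\tilde\Theta=\vartheta-\eta^2T$. We obtain
\begin{equation}\label{slow}
\frac{dp_j}{d\tau}=f_j\big(\tilde\Theta+\eta^2\tau/\e\big)+O(\e),\qquad
\frac{d\tilde\Theta_j}{d\tau}=-2i\eta_jp_j+ia_1\eta_j^3+O(\e),
\end{equation}
where $f_j(\vartheta)=dz_j(Q)[R_2(Q)]$ at $z=i\eta$. This function is smooth and
periodic in the phases. By (\ref{force}) and (\ref{kappa}) its time average is
$\langle f_j\rangle=\frac{i\kappa}2(\partial_{\theta_j}+i\partial_{s_j})V$.

The time averages converge uniformly on compact sets, and $\tilde\Theta$ has a
bounded derivative. Cut the $\tau$ interval into pieces of length $\e^{1/2}$ and
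freeze $\tilde\Theta$ on each. This shows that
$\int_0^\tau(f_j-\langle f_j\rangle)\,d\tau=o(1)$ uniformly. The $f_j$ depend on
the phases only through their differences. So in the commensurate case they are
periodic in the fast time, and an integration by parts improves $o(1)$ to $O(\e)$.
Gronwall's inequality now gives $\tilde\Theta-\Theta=o(1)$, or $O(\e)$
respectively.

In particular the parameters stay in the interior of the chosen set. We also have
$\|v\|_{L^2}=O(\e)$ and $\|\psi-Q\|_{(3)}=O(\e^{1/4})$. All three conditions
defining the time interval therefore hold strictly, and it is the whole of
$|\tau|\le\tau_0$. Sampling a Schwartz profile on the lattice produces a spectral
error smaller than any power of $\e$. This proves the theorem.

We turn to the cases in which the prescription of \cite{GVC} is correct. If $N=1$,
then $V$ is constant. If $N=1$ or $\kappa=0$, the function $\Theta$ is affine in
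$\tau$, and by (b) the envelope in (\ref{main}) is within $O(\e)$ of an exact
solution of
\begin{equation}\label{Hirota}
\Psi_T=X_2(\Psi)+\e a_1X_3(\Psi),
\end{equation}
with eigenvalues $i\eta_j+\e p_j^0$. The shift $p^0$ matters. For
$Q_0=\eta\sech\eta x$ and $f=0$, the relations $dI_0[G]=-I_1$ and $dI_1[G]=-I_2$
give $p^0=\delta\eta^2/3$. The soliton thus travels along the chain with velocity
$\omega_1+\e^2\omega_2(a_1-\frac23b_1)\eta^2$.

The prescription is also correct for weak radiation. Replace $Q_0$ in (\ref{data})
by $c\Psi_0$, where $\Psi_0$ is a Schwartz function and $c$ is small but
independent of $\e$. Let $\Psi$ solve (\ref{Hirota}) with this initial value. As
the flows commute, $\Psi(T)$ is the NLS evolution of the mKdV evolution of
$c\Psi_0$ over the bounded time $a_1\tau$. The latter is small in
$H^1\cap L^2(x^2dx)$. For such data the NLS solution has $L^\infty$ norm at most a
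small constant times $(1+|T|)^{-1/2}$ \cite{HN}, so we may assume
$\|\Psi\|_{L^\infty}^2\le1/(8(1+|T|))$. For $w=\varphi-\Psi$, equation
(\ref{phi2}) gives
\[
\Big|\frac d{dT}\|w\|_{L^2}\Big|\le
\big(2\|\Psi\|_{L^\infty}^2+C\|\Psi\|_{L^\infty}\|w\|_{L^\infty}+C\e\big)\|w\|_{L^2}+C\e^2 .
\]
While $\|w\|_{L^2}\le\e^{2/3}$, interpolation with $H^4$ gives
$\|w\|_{L^\infty}=O(\e^{7/12})$, so the middle term has a bounded time integral.
Hence $\|w\|_{L^2}\le C\e(1+|T|)^{1/4}=O(\e^{3/4})$, and the argument closes as in
the third step. Therefore (\ref{main}) holds with $\Psi$ in place of $Q$ and with
error $O(\e^{5/4})$.

For two solitons the outcome is different. Here $V$ depends only on $d=x_1-x_2$,
and
\begin{equation}\label{two}
d''=-\kappa\Big(\frac1{\eta_1}+\frac1{\eta_2}\Big)V'(d).
\end{equation}
To compute $V$ we write it as the mean of a current, in analogy with the
evaluation of three-body correlations in the Bose gas \cite{Poz}. With a suitable
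origin for the parameters, the standard two-soliton formula is
$\rho=\partial_x^2\log(\Phi+\cos(\theta_1-\theta_2))$, where
\[
\Phi=\lambda\cosh\zeta_1\cosh\zeta_2-\sinh\zeta_1\sinh\zeta_2,\qquad
\zeta_j=\eta_j(x-x_j),\qquad\lambda=\frac{\eta_1^2+\eta_2^2}{2\eta_1\eta_2}>1 .
\]
Averaging over the phase gives $\langle\rho\rangle=\partial_x^2{\cal L}$, with
${\cal L}={\rm arccosh}\,\Phi$.

On this family the flow of $I_3$ acts as
$\partial=-\eta_1^2\partial_{x_1}-\eta_2^2\partial_{x_2}$. With
${\cal E}=|\psi_x|^2-\rho^2$, the mKdV equation gives
\[
\partial\rho=(\rho_{xx}-3{\cal E})_x,\qquad
\partial\int x{\cal E}=3F_1-12F_2-3F_3+4F_4 .
\]
By (\ref{means}) the last expression has mean $V-I_4$. The first relation gives
$\partial\partial_x{\cal L}=\langle\rho\rangle_{xx}-3\langle{\cal E}\rangle$.
Integrating by parts we get $V=I_4+\frac13\int\partial^2{\cal L}\,dx$. On
functions of $\zeta_1,\zeta_2$,
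\[
\partial^2=-\partial_x(\eta_1^4\partial_{x_1}+\eta_2^4\partial_{x_2})
-(\eta_1^2-\eta_2^2)^2\partial_{x_1}\partial_{x_2},
\]
and the first term contributes $2(\eta_1^5+\eta_2^5)$ to the integral. For the
second we use $\Phi_{\zeta_1}\Phi_{\zeta_2}=\Phi\Phi_{\zeta_1\zeta_2}+\lambda$,
which yields
${\cal L}_{\zeta_1\zeta_2}=-(\lambda^2-1)\cosh\zeta_1\cosh\zeta_2\,(\Phi^2-1)^{-3/2}$.
The result is
\begin{equation}\label{U}
V=\frac{16}{15}(\eta_1^5+\eta_2^5)+U(d),\qquad
U(d)=\frac{(\eta_1^2-\eta_2^2)^4}{12\eta_1\eta_2}
\int\frac{\cosh\zeta_1\cosh\zeta_2}{(\Phi^2-1)^{3/2}}\,dx .
\end{equation}
The function $U$ is positive, even and analytic, and it tends to zero as
$|d|\to\infty$. The interaction is a well if $\kappa<0$ and a barrier if
$\kappa>0$.

It follows that, {\it if $\kappa\ne0$ and the pair is not at rest at a critical
point of $U$, no solution of any equation of the NLS hierarchy stays $o(1)$ close
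in $L^2$ to the envelope for $0\le\tau\le\tau_0$}. This includes every finite
linear combination of the flows, with coefficients and data depending on $\e$.
Indeed, by (a) and (b) the parameters $s_j$ of such a solution would be affine in
time, and so would be their limit. But an affine solution of (\ref{two}) has
$U'(d(\tau))\equiv0$. As $U$ is analytic and not constant, $d$ would then be
constant.

As an example take $Q_0=2\sech x$ and $f=0$. This is the bound state with
$\eta_1=3$, $\eta_2=1$, $d=0$ \cite{SY}. Since $Q_0$ is real,
$dI_0[G]=dI_2[G]=0$, and the $p_j^0$ are real. We have $I_2=-56/3$, $I_4=488/5$,
$F_2=64/15$ and $F_4=1024/15$. Then $dI_1[G]=-I_2$, (\ref{dI3}) and (\ref{trace})
give
\[
3p_1^0+p_2^0=\tfrac{28}3\delta,\qquad27p_1^0+p_2^0=\tfrac{1148}{15}\delta .
\]
Hence $p_1^0=14\delta/5$, $p_2^0=14\delta/15$, and
$d'(0)=\frac8{15}(6a_1-7b_1)$. According to (\ref{Hirota}) the pulse would split
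at this constant rate. According to (\ref{two}), the quantity
$\frac12d'^2+\frac43\kappa U(d)$ is conserved. For $\kappa<0$, the separation
$d(\tau)$ therefore stays bounded if and only if
\begin{equation}\label{thr}
(6a_1-7b_1)^2<\frac{75}8\,|\kappa|\,U(0).
\end{equation}

Both signs of $\kappa$ occur in the chain. At $k=\pi$ we have $a_1=b_1=0$, and for
$B>A$ the formulas (\ref{const}) and (\ref{kappa}) give
\begin{equation}
\lim_{\omega_{LR}\to0}\kappa=\frac1{1+\cosh\gamma}-\frac16-\frac{2A}{3(B-A)} .
\end{equation}
Being meromorphic in the parameters and not identically zero, $\kappa$ vanishes
only on a set of measure zero. For $A=0$ and a sufficiently narrow band, the range
of the coupling decides the sign: there is a barrier if $\cosh\gamma<5$ and a well
if $\cosh\gamma>5$. In the second case (\ref{thr}) holds for all $k$ near $\pi$.
For such $k\ne\pi$ the pulse $2\sech x$ remains bound on the scale $\tau$, although
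the hierarchy predicts its fission.

The zero dispersion point $\omega_2=0$, where the constants (\ref{const}) diverge,
is not covered by these results. Nor are bands that violate (\ref{hyp}), bound
states accompanied by radiation of comparable size, or times much longer than
$\e^{-3}$, on which a bound pair may lose its energy to radiation.

\begin{thebibliography}{99}
\bibitem{Dav} A.S. Davydov, {\it Solitons in Molecular Systems} (Reidel,
Dordrecht, 1985).
\bibitem{Tak} S. Takeno, Prog. Theor. Phys. {\bf 73}, 853 (1985).
\bibitem{GVC} D. Grecu, A. Vi\c sinescu, A.S. C\^arstea, {\it Beyond nonlinear
Schr\"odinger equation approximation for an anharmonic chain with harmonic long
range interactions}, arXiv preprint (October 1999).
\bibitem{DMS} A. Degasperis, S.V. Manakov, P.M. Santini, Physica D {\bf 100}, 187
(1997).
\bibitem{Kod} Y. Kodama, J. Stat. Phys. {\bf 39}, 597 (1985).
\bibitem{KH} Y. Kodama, A. Hasegawa, IEEE J. Quantum Electron. {\bf 23}, 510
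(1987).
\bibitem{KM} Y. Kodama, A.V. Mikhailov, {\it Obstacles to asymptotic
integrability}, in {\it Algebraic Aspects of Integrable Systems} (Birkh\"auser,
Boston, 1997).
\bibitem{LPS} D. Levi, M. Petrera, C. Scimiterna, arXiv:0808.0837.
\bibitem{GM} J. Giannoulis, A. Mielke, Nonlinearity {\bf 17}, 551 (2004).
\bibitem{LMS} A. Logioti, X. Meng, G. Schneider, arXiv:2501.18762.
\bibitem{PPP} D.E. Pelinovsky, T. Penati, S. Paleari, arXiv:1905.11647.
\bibitem{BF} J. Bernier, E. Faou, arXiv:1805.03578.
\bibitem{BG} A. Belloni, F. Giuliani, arXiv:2610.14786.
\bibitem{BMA} J.A. Besley, P.D. Miller, N.N. Akhmediev, Phys. Rev. E {\bf 61},
7121 (2000); arXiv:patt-sol/9906009.
\bibitem{KT} H. Koch, D. Tataru, {\it Multisolitons for the cubic NLS in 1-d and
their stability}, Publ. Math. IH\'ES {\bf 139} (2024); arXiv:2008.13352.
\bibitem{CLL} H.H. Chen, Y.C. Lee, C.S. Liu, Phys. Scr. {\bf 20}, 490 (1979).
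\bibitem{Vek} V.E. Vekslerchik, arXiv:1110.5163.
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao,
J. Amer. Math. Soc. {\bf 16}, 705 (2003).
\bibitem{HN} N. Hayashi, P.I. Naumkin, Amer. J. Math. {\bf 120}, 369 (1998).
\bibitem{Poz} B. Pozsgay, J. Stat. Mech. P11017 (2011).
\bibitem{SY} J. Satsuma, N. Yajima, Suppl. Prog. Theor. Phys. {\bf 55}, 284
(1974).
\end{thebibliography}
\end{document}
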